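\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\title[A classification of minimal categorifications]{A classification of even and odd
minimal categorifications of the nilpotent part of quantum $\mathsf{sl}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\NH}{\mathsf{NH}}
\newcommand{\wNC}{\widehat{\mathsf{NC}}}
\newcommand{\slt}{\mathsf{sl}_2}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcNC}{\mathcal{NC}}
\newcommand{\mcONC}{\mathcal{ONC}}
\newcommand{\Edge}{\mathcal{E}\mathit{dge}}
\newcommand{\OEdge}{\mathcal{OE}\mathit{dge}}
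\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\begin{abstract}
We classify all graded minimal categorifications of the quantum divided powers ring over an
arbitrary field, solving the graded case of a problem of Khovanov, Martinez and Zhou. They form
exactly three one-parameter families, and so do their odd counterparts. Over an algebraically
closed field of characteristic zero we also classify the ungraded minimal categorifications
which have a derivation that is nonzero on two strands.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In how many ways can the matrix algebras $\Mat_{n!}(\kk)$ over a field $\kk$ be assembled into
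a monoidal category? Khovanov, Martinez and Zhou~\cite{KMZ} call a monoidal category generated
by an object $X$ a \emph{minimal categorification} of the divided powers ring $\Z\{E\}$ if
\[
A_n:=\End(X^{\otimes n})\cong\Mat_{n!}(\kk)
\]
and there are no nonzero morphisms between different powers of $X$. In a \emph{graded minimal
categorification} of the quantum divided powers ring $\Z_q\{E\}$, the algebra $A_n$ consists of
the endomorphisms of a space of graded dimension $[n]!$.

The basic example $\mcNC$ is formed by the double nilCoxeter algebras $\wNC_n$ of~\cite{KMZ}.
These are subalgebras of the nilHecke algebras $\NH_n$, and they also occur in~\cite{KLMS,EQ}.
The category $\mcNC$ has twists $\mcNC_\nu$, $\nu\in\kk^\times$. The three-strand rigidity
theorem~\cite[Theorem~3.7]{KMZ} says that a graded minimal categorification which agrees with
$\mcNC_\nu$ on three strands is isomorphic to it. The same paper builds a second example, here
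denoted $\Edge$, from the weak order on symmetric groups. Under a cyclicity assumption it finds
a five-parameter family of three-strand structures, any of which might come from a
category~\cite[Remark~3.4]{KMZ}, and it leaves the classification open. We know of no later
progress on this problem.

\vspace{0.07in}

In Section~\ref{sec_strands} we show that the cyclicity assumption always holds, and that a
fourth strand cuts the five-parameter family down to three curves. In Section~\ref{sec_graded}
we deduce our main result, Theorem~\ref{thm_main}: \emph{over any field, every graded minimal
categorification is isomorphic to exactly one of}
\[
\Edge_\nu,\qquad \mcNC_\nu,\qquad \mcNC^{\rev}_\nu,\qquad\quad \nu\in\kk^\times .
\]
Here $\mcNC^\rev$ is $\mcNC$ with its tensor product reversed. In particular, three-strand
rigidity holds with no hypothesis on the three-strand structure.

Section~\ref{sec_classical} concerns the ungraded problem. We prove that any grading which is
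nontrivial on $A_2$ is, up to rescaling, the one given by quantum factorials
(Theorem~\ref{thm_gradings}). Over an algebraically closed field of characteristic zero we then
find all minimal categorifications of $\Z\{E\}$ which have a derivation that is nonzero on
$A_2$. They are the $\Edge_\nu$ and the twists of $\mcNC$ and $\mcNC^\rev$ by elements of
$\PGL_2(\kk)$ (Theorem~\ref{thm_classical}).

Section~\ref{sec_odd} gives the graded classification in the odd case. There are again three
families. Two come from the odd double nilCoxeter algebras of~\cite{KMZ}, and the third from
the spin symmetric groups.

\vspace{0.07in}

One question remains open. We do not classify the ungraded minimal categorifications all of
whose derivations vanish on $A_2$. Remark~\ref{rmk_open} gives one such category. Is it the only
one over $\mathbb C$?

\section{From three strands to four}\label{sec_strands}

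\subsection{Towers and local generators}

Fix a field $\kk$ and a sign $\eps$, equal to $1$ in the even case and to $-1$ in the odd case.
Instead of the degree used in~\cite{KMZ} we use the \emph{weight} $|x|=-\deg(x)/2$. Superscripts
denote weight spaces. Weights are integers if $\eps=-1$, and may be rational if $\eps=1$.

\begin{definition}
A \emph{tower} $\mcC$ is a sequence of nonzero graded algebras $A_n$, with $A_0=\kk$, and an
associative and unital system of graded unital homomorphisms
$\psi_{n,m}:A_n\otimes A_m\to A_{n+m}$. The product in $A_n\otimes A_m$ is
$(x\otimes y)(x'\otimes y')=\eps^{|y||x'|}xx'\otimes yy'$. We call $A_n$ \emph{minimal} if
$A_n\cong\End(W_n)$ with
\[
\sum_j z^j\dim W_n^j=\prod_{k=1}^n(1+z+\dots+z^{k-1}),
\]
and we call the tower minimal if every $A_n$ is. A morphism of towers is a sequence of graded
unital homomorphisms commuting with the $\psi_{n,m}$.
\end{definition}

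Even minimal towers and their isomorphisms are the graded minimal categorifications and their
generator-preserving isomorphisms, see~\cite[Section~3]{KMZ}.

The \emph{reverse} $\mcC^\rev$ has the same algebras as $\mcC$ and the tensor product
$x\otimes y\mapsto\psi_{m,n}(1\otimes x)\psi_{m,n}(y\otimes1)$. The \emph{twist} $\mcC_g$ by an
automorphism $g$ of $\mcC$ has the tensor product $x\otimes y\mapsto\psi_{n,m}(x\otimes g^n(y))$.
For $g(y)=\nu^{|y|}y$ we write $\mcC_\nu$. The symbol $\mcC^\rev_g$ means $(\mcC^\rev)_g$.

Suppose $A_2$ is minimal. It has generators $\pd,\pd^-$ of weights $1,-1$ with
\begin{equation}\label{eq_two}
\pd^2=(\pd^-)^2=0,\qquad \pd\pd^-+\pd^-\pd=1,
\end{equation}
unique up to mutually inverse scalars. Placing them on strands $i,i+1$ gives the \emph{local
generators} $\pd_i,\pd_i^-\in A_n$. Local generators whose indices differ by more than one
commute up to the sign $\eps$. Multiple subscripts denote products, so $\pd_{12}=\pd_1\pd_2$.

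\begin{lem}\label{lem_separate}
If $T$ is a nonzero subspace of an $A_4$-module and $\pd_1^-T=0$, then $\pd_1T\neq\pd_3T$.
\end{lem}

\begin{proof}
We have $\pd_1^-\pd_1T=T$ and $\pd_1^-\pd_3T=0$.
\end{proof}

\subsection{The three-strand structure}

The formulas in the next proposition are a rescaling of those in~\cite[Section~3.1]{KMZ}. In the
notation used there, $(a,b,c,e)=(\lambda_2/\nu,\nu\mu_2,\lambda_1,\nu\mu_1)$. The new point is
that no cyclicity is assumed.

\begin{prop}\label{prop_three}
Suppose that $A_2,A_3$ are minimal and $A_4$ is finite-dimensional. Let $v$ span $W_3^0$. Then
$\pd_{212}=\nu\pd_{121}$ for a unique $\nu\in\kk^\times$. Put
\begin{equation}\label{eq_rescale}
u_i=\nu^{1-i}\pd_i,\qquad d_i=\nu^{i-1}\pd_i^-.
\end{equation}
The vectors $v,\,u_1v,\,u_2v,\,u_{12}v,\,u_{21}v,\,u_{121}v=u_{212}v$ form a basis of $W_3$.
We have $d_iv=0$, $d_iu_iv=v$ and
\begin{equation}\label{eq_action}
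\begin{aligned}
d_1u_2v&=-av, & d_2u_1v&=-bv,\\
d_1u_{12}v&=(u_2+au_1)v, & d_2u_{21}v&=(u_1+bu_2)v,\\
d_1u_{21}v&=-c(u_2+au_1)v,\qquad & d_2u_{12}v&=-e(u_1+bu_2)v,\\
d_1u_{121}v&=(u_{21}+cu_{12})v, & d_2u_{121}v&=(u_{12}+eu_{21})v
\end{aligned}
\end{equation}
for a quadruple of scalars $p=(a,b,c,e)$ such that
\begin{equation}\label{eq_admissible}
t:=ab\neq1,\qquad t':=ce\neq1.
\end{equation}
The pair $(\nu,p)$ is an isomorphism invariant of the tower.
\end{prop}

\begin{proof}
Let $T$ be the lowest weight space of the left module $A_4$. Over each of the two copies of
$A_3$ in $A_4$, this module is a direct sum of shifts of $W_3$. An equality
$\pd_1W_3^0=\pd_2W_3^0$ would therefore give $\pd_1T=\pd_2T=\pd_3T$, contrary to
Lemma~\ref{lem_separate}. The same argument applies to the highest weight space, and to both
extreme weight spaces of the right module $A_4$. We obtain
\begin{align*}
\pd_1W_3^0&\neq\pd_2W_3^0, & W_3^2\cap\ker\pd_1&\neq W_3^2\cap\ker\pd_2,\\
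\pd_1^-W_3^3&\neq\pd_2^-W_3^3, & W_3^1\cap\ker\pd_1^-&\neq W_3^1\cap\ker\pd_2^-.
\end{align*}
By~\eqref{eq_two}, the kernel of each local generator equals its image, and all eight of these
subspaces are lines.

Thus $\pd_1v,\pd_2v$ is a basis of $W_3^1$, and $\pd_{12}v,\pd_{21}v$ span the kernels of
$\pd_1,\pd_2$ on $W_3^2$. These kernels differ, so the two vectors form a basis of $W_3^2$, and
$\pd_{121}v,\pd_{212}v$ are nonzero. This gives $\nu$ and the basis of $W_3$.

The first row of~\eqref{eq_action} defines $a,b$. The last row defines $c,e$, since $u_id_i=1$
on $W_3^3$. The second row follows from $d_iu_i=1-u_id_i$, and the third from $d_i^2=0$. The two
inequalities involving the $\pd_i^-$ are~\eqref{eq_admissible}. Rescaling $\pd$ and $\pd^-$ by
inverse scalars changes none of the five parameters.
\end{proof}

\subsection{Universal algebras}

Let $p$ be any quadruple satisfying~\eqref{eq_admissible}. Proposition~\ref{prop_three}
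describes operators $u_1,d_1,u_2,d_2$ on a graded six-dimensional space $W(p)$, and each pair
$(u_i,d_i)$ satisfies~\eqref{eq_two}. From~\eqref{eq_action} we get
\begin{equation}\label{eq_gram}
\begin{gathered}
d_{21}u_{12}v=d_{12}u_{21}v=(1-t)v,\\
d_{21}u_{21}v=-c(1-t)v,\qquad d_{12}u_{12}v=-e(1-t)v,\\
d_{121}u_{121}v=d_{212}u_{121}v=(1-t)(1-t')v.
\end{gathered}
\end{equation}
In particular $d_{121}=d_{212}$. For each $j$, the maps $d_y:W(p)^j\to\kk v$ with $y\in S_3$ of
length $j$ form a basis of the dual of $W(p)^j$, and these $d_y$ vanish in lower weights. Hence
$\ker d_1\cap\ker d_2=\kk v$ and, by triangularity,
\begin{equation}\label{eq_basis}
\{u_xd_y\mid x,y\in S_3\}\ \text{ is a basis of }\End(W(p)).
\end{equation}

\begin{definition}
The graded algebra $D_n(p)$ has generators $u_i,d_i$, $1\le i<n$, of weights $1,-1$, and the
following relations. Each pair $(u_i,d_i)$ satisfies~\eqref{eq_two}. Each quadruple
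$(u_i,d_i,u_{i+1},d_{i+1})$ satisfies all relations between the operators $(u_1,d_1,u_2,d_2)$ on
$W(p)$. Generators whose indices differ by more than one commute up to the sign $\eps$.
\end{definition}

For a tower as in Proposition~\ref{prop_three}, formula~\eqref{eq_rescale} defines graded
homomorphisms
\begin{equation}\label{eq_universal}
D_n(p)\longrightarrow A_n.
\end{equation}
Indeed, the $i$-th quadruple in $A_n$ is obtained from the quadruple in $A_3$ by applying the
automorphism $x\mapsto\nu^{(1-i)|x|}x$ and then embedding $A_3$ into $A_n$.

We will use two symmetries. The \emph{reflection} $i\mapsto n-i$ and the \emph{exchange}
$u_i\leftrightarrow d_i$ give, respectively,
\[
D_n(a,b,c,e)\cong D_n(b,a,e,c),\qquad D_n(a,b,c,e)\cong D_n(-e,-c,-b,-a).
\]
The first is visible in~\eqref{eq_action}. For the second, put $v'=u_{121}v$. The vectors
$d_yv'$ form a basis of $W(p)$, and the new parameters are read off from
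\[
u_1d_2v'=ev',\qquad u_1d_{21}v'=b(1-t')u_{12}v=b\,u_1d_{12}v'
\]
and the reflections of these equalities.

Call a vector \emph{primitive} if it is killed by every $d_i$. The $d_i$ satisfy the nilCoxeter
relations up to sign, so any product of them is $0$ or $\pm d_w$ with $w\in S_n$. It follows
that every nonzero $D_n(p)$-module contains a nonzero primitive vector.

The next proof combines a Verma module argument with a reordering of generators in the spirit
of~\cite[Proposition~2.16]{KMZ}.

\begin{prop}\label{prop_simple}
If $\dim L=n!$, then any surjective homomorphism $D_n(p)\to\End(L)$ is an isomorphism.
\end{prop}

\begin{proof}
Write $D=D_n(p)$ and $\Delta=D/\sum_iDd_i$. Let $\Delta_k\subset\Delta$ be spanned by the images
of the $u_w$ with $\ell(w)=k$. By~\eqref{eq_basis} and the defining relations, each $d_iu_j$ is
a linear combination of products $u_xd_y$ with $\ell(x)=\ell(y)$. Induction on $k$ now gives
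$d_i\Delta_k\subset\Delta_{k-1}$. So the $n!$ elements $u_w$ span $\Delta$. A nonzero primitive
vector of $L$ gives a surjection $\Delta\to L$, which must be an isomorphism. Every simple module
is a quotient of $\Delta$, so $L$ is the only one.

By the exchange symmetry, $L$ has a basis of the form $\{d_wv'\}$. Thus $d_{w_0}L\neq0$ for the
longest permutation $w_0$. Given a surjection $M\to L$, choose $m\in M$ such that $d_{w_0}m$ has
nonzero image. The vector $d_{w_0}m$ is primitive, so it generates a copy of $L$, which splits
the surjection. All simple $D$-modules are therefore projective. Hence $D$ is semisimple, and
$D\cong\End(L)$.
\end{proof}

\subsection{The four-strand obstruction}

\begin{thm}\label{thm_four}
If $D_4(p)\neq0$, then $p$ is one of
\[
(0,0,0,0),\qquad(\eps,0,0,-\eps),\qquad(0,\eps,-\eps,0).
\]
\end{thm}

\begin{proof}
Let $v$ be a nonzero primitive vector in a $D_4(p)$-module. By~\eqref{eq_basis}, the module is a
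sum of copies of $W(p)$ for either pair of adjacent indices. So~\eqref{eq_action} holds for any
vector killed by $d_1,d_2$. With all indices raised by one, it holds for any vector killed by
$d_2,d_3$. Put $\kappa=(1-t)^{-1}$. The vector
\[
m=u_1v+b\kappa(u_2+bu_3)v
\]
is killed by $d_2$ and $d_3$. Since $u_{31}v=u_3m-b\kappa u_{32}v$ and
$u_{21}v=u_2m-b^2\kappa u_{23}v$, we find
\begin{align}
d_2u_{31}v&=-am+bc\kappa(u_3+au_2)v\label{eq_231}\\
&=\bigl(-au_1+t\kappa(c-1)u_2+b\kappa(c-t)u_3\bigr)v,\notag\\
d_3u_{21}v&=-bm+b^2e\kappa(u_2+bu_3)v\label{eq_321}\\
&=-bu_1v+b^2\kappa(e-1)(u_2+bu_3)v.\notag
\end{align}

{\it The relation $u_{13}=\eps u_{31}$.} The reflection of~\eqref{eq_231} is
\[
d_2u_{13}v=\bigl(a\kappa(e-t)u_1+t\kappa(e-1)u_2-bu_3\bigr)v.
\]
Therefore $0=(1-t)d_2(u_{13}-\eps u_{31})v=\sum_i\alpha_iu_iv$, where
\begin{gather*}
\alpha_1=a\bigl(e-t+\eps(1-t)\bigr),\qquad \alpha_3=-\eps b\bigl(c-t+\eps(1-t)\bigr),\\
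\alpha_2=t\bigl(e-1-\eps(c-1)\bigr).
\end{gather*}
Applying $d_1$, $d_3$ and $d_2$ gives
\begin{equation}\label{eq_alpha}
\alpha_1=a\alpha_2,\qquad\alpha_3=b\alpha_2,\qquad(1-2t)\alpha_2=0.
\end{equation}

{\it The relation $u_{121}=u_{212}$.} By~\eqref{eq_gram}, the operators $d_{121}u_1$ and
$d_{12}+ed_{21}$ agree on the kernel of $d_{121}$ in $W(p)$. Hence $d_{323}u_2$ and
$d_{23}+ed_{32}$ agree on the kernel of $d_{323}$ in our module. We have
\[
d_{23}u_{12}v=\eps b^2v,\qquad d_{32}u_{12}v=eb^2v.
\]
In particular $u_{12}v$ lies in that kernel, and
\[
d_{323}u_{212}v=b^2(\eps+e^2)v.
\]
On the other hand, \eqref{eq_321} gives $d_3u_{121}v=\eps b^2\kappa(e-1)(u_{12}+bu_{13})v$, and
\eqref{eq_231} gives $d_{32}u_{13}v=\eps bc\,v$. Thus
\[
d_{323}u_{121}v=\eps b^4\kappa(e-1)(e+\eps c)v.
\]
Comparing the two expressions, we obtain
\begin{equation}\label{eq_cubic}
(1-t)(1+\eps e^2)=b^2(e-1)(e+\eps c)\qquad\text{if }b\neq0.
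\end{equation}

{\it Solving the equations.} Suppose that $\alpha_2\neq0$. Then $2t=1$, so $a,b\neq0$, and
$\alpha_1=a\alpha_2$ reduces to $e+\eps c=0$. Now~\eqref{eq_cubic} says that
$1-ce=1+\eps e^2=0$, contrary to~\eqref{eq_admissible}. So all $\alpha_i$ vanish. Together with
the exchange symmetry, this gives
\begin{equation}\label{eq_quadratic}
\begin{aligned}
a\bigl(e-t+\eps(1-t)\bigr)&=0,\qquad & b\bigl(c-t+\eps(1-t)\bigr)&=0,\\
e\bigl(a+t'-\eps(1-t')\bigr)&=0, & c\bigl(b+t'-\eps(1-t')\bigr)&=0.
\end{aligned}
\end{equation}

Suppose that $t\neq0$. If $\eps=-1$, then $c=e=1$, which is excluded. If $\eps=1$, then
$c=e=2t-1$, and~\eqref{eq_cubic} becomes $1+e^2+4b^2e=0$. Hence $e\neq0$, and the second row
of~\eqref{eq_quadratic} gives $a=b$. We arrive at
\[
2b^2=1+e,\qquad 3e^2+2e+1=0.
\]
Since $t'\neq0$ as well, the exchange symmetry gives
\[
2e^2=1-b,\qquad 3b^2-2b+1=0.
\]
Eliminating the squares, we get $4e-3b+5=0$ and $3e-4b+5=0$. So $e=-b$, $7b=5$ and
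$(2b-1)(b+1)=0$. As $b^2=t\neq1$, we must have $2b=1$. Then $b=7b-6b=2$ and $b^2=2b=1$, a
contradiction in every characteristic.

Thus $t=0$, and $t'=0$ by symmetry. Equations~\eqref{eq_quadratic} now say that each of $(a,e)$
and $(b,c)$ is $(0,0)$ or $(\eps,-\eps)$. At least one of them is $(0,0)$, because $ab=0$.
\end{proof}

\section{A classification of graded minimal categorifications}\label{sec_graded}

In this section and the next, $\eps=1$. We use two constructions from~\cite{KMZ}.
\begin{itemize}
\item The divided differences $\pd_i$ and the operators $\pd_i^-=-x_i\pd_ix_{i+1}$ on
$\kk[x_1,\dots,x_n]$ generate a subalgebra $\wNC_n\subset\NH_n$. These subalgebras form a minimal
tower $\mcNC$ with $\nu=1$ and $p=(1,0,0,-1)$, see~\cite[Proposition~2.15 and Section~3.2]{KMZ}.
\item On $\kk[S_n]$, let $\pd_i$ and $\pd_i^-$ be the parts of left multiplication by $s_i$ which
raise and lower length. They generate $\End(\kk[S_n])$ and are the local generators of a minimal
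tower $\Edge$ with $\nu=1$ and $p=(0,0,0,0)$, see~\cite[Proposition~3.6]{KMZ}.
\end{itemize}
By reflection, $\mcNC^\rev$ has $\nu=1$ and $p=(0,1,-1,0)$. Twisting any of these three towers by
$\nu$ changes its invariants from $(1,p)$ to $(\nu,p)$.

\begin{thm}[Classification]\label{thm_main}
Over any field $\kk$, every graded minimal categorification of $\Z_q\{E\}$ is isomorphic to
exactly one of
\[
\Edge_\nu,\qquad\mcNC_\nu,\qquad\mcNC^\rev_\nu,\qquad\quad\nu\in\kk^\times.
\]
In particular, it is generated by $A_2$ and determined by its three-strand structure.
\end{thm}

\begin{proof}
Let $(\nu,p)$ be the invariants of a minimal tower. The homomorphism $D_4(p)\to A_4$ shows that
$D_4(p)\neq0$. By Theorem~\ref{thm_four}, exactly one tower on the list has the same invariants.
Its algebras are generated by local generators, so $D_n(p)\cong\Mat_{n!}(\kk)$ by
Proposition~\ref{prop_simple}. For both towers, the maps~\eqref{eq_universal} are therefore
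injective, and hence bijective by dimension. This gives graded isomorphisms between the algebras
of the two towers which match the local generators. They commute with the $\psi_{n,m}$, since
this can be checked on generators.
\end{proof}

The proof also shows that, under a finiteness condition, the divided square and cube produce all
higher divided powers.

\begin{cor}\label{cor_local}
Suppose that in an even tower $A_2,A_3$ are minimal and $A_4$ is finite-dimensional. Then the
local generators generate one of the towers of Theorem~\ref{thm_main}. In particular, for every
$n$ there is an algebra $R_n$ with $A_n\cong\Mat_{n!}(R_n)$.
\end{cor}

\begin{proof}
As above, \eqref{eq_universal} is a unital embedding of $\Mat_{n!}(\kk)$. Take $R_n$ to be the
centralizer of its image.
\end{proof}

The uniqueness criterion in~\cite[Theorem~3.10]{KMZ} assumes characteristic zero and an
$\slt$-equivariant functor to the nilHecke category. Without these two assumptions there is one
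more solution.

\begin{cor}
A minimal tower has a morphism to the nilHecke tower $(\NH_n)$ if and only if it is isomorphic
to $\mcNC$ or $\mcNC^\rev$.
\end{cor}

\begin{proof}
Such a morphism is injective and takes $\pd$ to a multiple of the divided difference, so $\nu=1$.
Rescale $\pd$ to make the multiple equal to $1$. In the polynomial representation,
$\pd_i\pd_i^-(1)=1$ forces $\pd_i^-(1)=\beta x_i+(\beta-1)x_{i+1}$ for a scalar $\beta$
independent of $i$. The polynomial $1$ plays the role of $u_{121}v$ in~\eqref{eq_action}, so
$c=\pd_2\pd_1^-(1)=\beta-1$ and $e=\pd_1\pd_2^-(1)=-\beta$. Thus $c+e=-1$, which rules out
$\Edge$. Conversely, $x_i\mapsto-x_{n+1-i}$, $\pd_i\mapsto\pd_{n-i}$ identifies the nilHecke
tower with its reverse, so it contains both $\mcNC$ and $\mcNC^\rev$.
\end{proof}

\section{Minimal categorifications of the classical divided powers ring}\label{sec_classical}

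A \emph{classical tower} is an ungraded system $(A_n,\psi_{n,m})$ with $A_n=\End(W_n)$ and
$\dim W_n=n!$. This is a minimal categorification of $\Z\{E\}$ in the sense
of~\cite[Definition~3.1]{KMZ}.

\subsection{Arbitrary gradings}

Suppose that a classical tower is given a $\Q$-grading which is nontrivial on $A_2$. The grading
of $A_n$ comes from a grading of $W_n$, which we shift to have lowest weight $0$. Rescale so that
$W_2$ has weights $0,1$. Let $w_n(z)$ be the graded dimension of $W_n$. There are graded
decompositions
\[
W_{n+m}\cong W_n\otimes W_m\otimes M_{n,m}.
\]
So $h_n:=w_n/w_{n-1}$ is a sum of $n$ powers of $z$ with smallest exponent $0$, and
\begin{equation}\label{eq_divide}
h_{n+1}\cdots h_{n+m}/w_m\ \text{ is a finite sum of powers of }z.
\end{equation}
Divisibility below is understood in $\Z[z^{\pm1/N}]$, for a common denominator $N$ of the
exponents involved.

\begin{lem}\label{lem_growth}
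Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $\dim W_n^0\ge2$, then the constant term of $h_{n+1}$ is at least $2$.
\item[(b)] The smallest positive weight $x$ of $W_n$ is an exponent of $h_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=W_{2n}^0$. For $0\le j\le n$, let $B_j\subset A_{2n}$ be the copy of $A_n$ on strands
$j+1,\dots,j+n$. The algebras $B_j$ and $B_{j+1}$ lie in a common copy of $A_{n+1}$. For each of
them, the multiplicity space in $W_{n+1}$ has graded dimension $h_{n+1}$.

If $h_{n+1}$ has constant term $1$, then $B_j^0$ and $B_{j+1}^0$ both induce all endomorphisms of
$W_{n+1}^0$. So they have the same image in $\End(T)$, a copy of $\End(W_n^0)$. Since $B_0$
commutes with $B_n$, this image is commutative. This proves (a).

If $x$ is not an exponent of $h_{n+1}$, then $B_j^xW_{n+1}^0=W_{n+1}^x=B_{j+1}^xW_{n+1}^0$. Hence
$B_0^xT=B_n^xT$. But these are the distinct subspaces $W_n^x\otimes W_n^0\otimes M_{n,n}^0$ and
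$W_n^0\otimes W_n^x\otimes M_{n,n}^0$. This proves (b).
\end{proof}

Negating all weights gives the corresponding statements at the top of $W_n$ and $h_{n+1}$. We
refer to them as (a$'$) and (b$'$).

\begin{thm}\label{thm_gradings}
Over any field, a classical tower with a $\Q$-grading that is nontrivial on $A_2$ becomes, after
rescaling the grading, one of the towers of Theorem~\ref{thm_main}.
\end{thm}

\begin{proof}
By Corollary~\ref{cor_local} and a dimension count, it suffices to prove that $h_3=1+z+z^2$. If
$r$ is the top exponent of $h_3$, then $1$ and $r-1$ are exponents by (b) and (b$'$). The only
other possibility is thus
\[
h_3=1+z^s+z,\qquad 0\le s\le1.
\]
In that case $h_3$ is a unit modulo $1+z$, so $1+z$ divides $h_4$ by~\eqref{eq_divide}. The four
exponents of $h_4$ then split into two pairs, each with an odd integer difference.

{\it The case $s\in\{0,1\}$.} After negating weights if necessary, $h_3=2+z$. By (a),
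$h_4=2+z^i+z^j$ with $i\le j$ odd. By (b$'$), $j-1$ is an exponent, so $h_4=2+2z$. The top weight
space of $W_5$ then has dimension at least $2$. By (a$'$), the leading coefficient of $h_6$ is at
least $2$.

The element $2+z$ is prime by Eisenstein's criterion, and it divides $h_4h_5h_6$. Setting $z=1$
shows that it divides neither $h_4$ nor $h_5$, so it divides $h_6$. Collect the terms of $h_6$
whose exponents are congruent to the top one modulo $\Z$. Up to a power of $z$ they form a
polynomial $f=f_0+\dots+f_kz^k$ with
\[
f_0\neq0,\qquad f_k\ge2,\qquad f(1)\le6,\qquad f(-2)=0.
\]
In particular $k\ge1$ and $f_0$ is even. If $k\ge2$, then
$2^{k+1}\le f_0+(4-f_0)2^{k-1}\le2+2^k$, which is false. Hence $h_6=f=4+2z$. Since $1+z$ divides
$h_5h_6$, it divides $h_5$. This contradicts $h_5(1)=5$.

{\it The case $0<s<1$.} By (b), $h_4=1+z^i+z^s(1+z^j)$ with $i,j$ positive and odd. By (b$'$),
subtracting $1-s$ from the top exponent gives another exponent. This is impossible if $i>j$. If
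$i\le j$, it forces $s=1/2$ and $i=j$. For $i\ge3$, the coefficient of $z^{3/2}$ in
$h_3h_4/(1+z)$ would be $-1$. So
\[
h_3=1+z^{1/2}+z,\qquad h_4=(1+z^{1/2})(1+z).
\]

Split $W_3=W'\oplus W''$ into its parts of integral and half-integral weight. Both are stable
under the local generators. On the two-dimensional space $W''$ we have $\pd_2=\gamma\pd_1$ and
$\pd_2^-=\gamma^{-1}\pd_1^-$ for some $\gamma\neq0$. The space $W'$ has weights $0,1,1,2$. Let
$v$ be its lowest vector, and write $\pd_1^-\pd_2v=-av$ and $\pd_2^-\pd_1v=-bv$.

Let $Y$ be the half-integral part of $W_4$, shifted to have lowest weight $0$. For either pair of
adjacent indices, $Y$ is the sum of two copies of $W'$, with lowest weights $0$ and $1$, and two
copies of $W''$, also with lowest weights $0$ and $1$. The operator $\pd_3^-\pd_2$ on $Y^0$ has
eigenvalues $-b$ and $\gamma^{-1}$. There is a nonzero $y\in Y^0$ with $\pd_2y=\gamma\pd_1y$, and
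$\pd_3^-\pd_2$ kills it. So $b=0$, and by reflection $a=0$.

It follows that the idempotents $P_i=\pd_i\pd_i^-$ commute. The joint eigenvalues of two adjacent
ones are $00,10,01,11$ on $W'$ and $00,11$ on $W''$, listed in order of weight. In $Y^1$ the
eigenspace $(P_1,P_2)=(0,0)$ has dimension $2$, and the eigenspace $(P_2,P_3)=(0,1)$ has
dimension $1$. So some nonzero $y\in Y^1$ is killed by all three $P_i$, and hence by all three
$\pd_i^-$.

Using the indices $2,3$, write $y=y'+y''$, where $y',y''$ are lowest vectors in copies of
$W',W''$. The vector $\pd_3y'=(1-P_2)\pd_3y$ lies in $Y^2$ and is killed by $P_1$ and $P_2$. The
eigenvalue $00$ does not occur in $Y^2$, so $y'=0$. Thus $\pd_3y=\gamma\pd_2y$, and by reflection
$\pd_2y=\gamma\pd_1y$. This contradicts Lemma~\ref{lem_separate}.
\end{proof}

\subsection{Twists by \texorpdfstring{$\PGL_2$}{PGL(2)}}

For the rest of this section, $\kk$ is algebraically closed of characteristic zero. A
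\emph{derivation} of a classical tower is a sequence of derivations $\delta_n$ of $A_n$ with
$\delta_{n+m}\psi_{n,m}=\psi_{n,m}(\delta_n\otimes1+1\otimes\delta_m)$.

The $\slt$-action of Elias and Qi~\cite{EQ} on nilHecke algebras restricts to an action on
$\mcNC$ by derivations, in which the Cartan element acts by the degree, see
\cite[Section~2.3]{KMZ}. All degrees are even, so it integrates to an action of
$\PGL_2=\Aut(\wNC_2)$ on $\mcNC$ and $\mcNC^\rev$. We obtain classical towers $\mcNC_g$ and
$\mcNC_g^\rev$ for all $g\in\PGL_2(\kk)$. Diagonal elements give the twists by $\nu$.

Let $i_1,i_2:A_2\to A_3$ and $j_1,j_2:A_3\to A_4$ denote the embeddings on the first and on the
last strands. On the traceless elements of $A_2$, consider the form
\[
\langle x,y\rangle=\tr_{W_3}\bigl(i_1(x)i_2(y)\bigr).
\]
It is invariant under isomorphisms and derivations of towers. Put $\eta=\pd\pd^--\pd^-\pd$. For a
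minimal tower with $\nu=1$, formulas~\eqref{eq_action} give
\[
\langle\eta,\eta\rangle=4(t+t')-2,\qquad\langle\pd,\pd^-\rangle=e-b-be,\qquad
\langle\pd^-,\pd\rangle=c-a-ac.
\]
The other pairings between $\pd,\eta,\pd^-$ vanish for reasons of weight. Hence
\begin{equation}\label{eq_form}
\langle x,y\rangle=
\begin{cases}
-\tr(x\,g(y))&\text{for }\mcNC_g\text{ and }\mcNC^\rev_g,\\
-\tfrac12\tr(x\eta)\tr(y\eta)&\text{for }\Edge_\nu.
\end{cases}
\end{equation}

\begin{lem}\label{lem_nilpotent}
Among the towers of Theorem~\ref{thm_main}, only $\mcNC$ and $\mcNC^\rev$ have a derivation which
is nonzero and nilpotent on $A_2$.
\end{lem}

\begin{proof}
Write $\delta_2=\ad\xi$ with $\xi\neq0$ nilpotent. Invariance of~\eqref{eq_form} means that
$g(\xi)=\xi$ in the first case and $[\xi,\eta]=0$ in the second. For diagonal $g$ the first
condition forces $g=1$. The second never holds.
\end{proof}

\begin{prop}\label{prop_deform}
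Let $\mcC^\tau$, $\tau\in\kk$, be classical towers on the algebras $\wNC_n$ whose tensor products
depend polynomially on $\tau$, with $\mcC^0=\mcNC$. Then for all but finitely many $\tau$ there
is $g\in\PGL_2(\kk)$ with $\mcC^\tau\cong\mcNC_g$. The same holds for $\mcNC^\rev$.
\end{prop}

\begin{proof}
By reflection it is enough to treat $\mcNC$. Put $A_n=\wNC_n$. Let $Z$ be the affine scheme of
quadruples of unital homomorphisms $i_1',i_2':A_2\to A_3$ and $j_1',j_2':A_3\to A_4$ such that
$j_1'i_2'=j_2'i_1'$ and the images of $j_1'i_1'$ and $j_2'i_2'$ commute. The tower $\mcNC$ gives
a point $o=(i_1,i_2,j_1,j_2)$. Define
\begin{gather*}
\Theta:\PGL_2\times\Aut(A_3)\times\Aut(A_4)\longrightarrow Z,\\
\Theta(g,\gamma_3,\gamma_4)=
(\gamma_3i_1,\ \gamma_3i_2g,\ \gamma_4j_1\gamma_3^{-1},\ \gamma_4j_2g\gamma_3^{-1}).
\end{gather*}

We claim that the differential $d\Theta$ at the identity maps onto $T_oZ$. The group $\PGL_2$
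acts by conjugation on the source and target of $\Theta$, and it fixes $o$. So the cokernel of
$d\Theta$ is a representation of $\PGL_2$. Every nonzero representation has a nonzero vector of
weight zero. It is therefore enough to consider a tangent vector of weight zero. This is a point
of $Z$ over $R=\kk[\theta]/(\theta^2)$ which lifts $o$ and consists of graded maps.

The basis of Proposition~\ref{prop_three} lifts to $W_3\otimes R$. We get parameters
$\nu,a,b,c,e\in R$ lifting $1,1,0,0,-1$. The elements $1-t$, $1-t'$, $1-2t$, $1-2t'$ are units,
so the derivation of~\eqref{eq_alpha} is valid over $R$ and yields~\eqref{eq_quadratic}. In each
of those four equations one factor is a unit. They give $b=c=0$, and then $e=-1$ and $a=1$.
Since $D_n(1,0,0,-1)\cong\wNC_n$, the elements~\eqref{eq_rescale} define automorphisms $\gamma_n$
of $A_n\otimes R$ lifting the identity, for $n=3,4$. Our point is $\Theta(g,\gamma_3,\gamma_4)$
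with $g(x)=\nu^{|x|}x$. This proves the claim.

Choose a smooth subvariety $S$ of the source, through the identity, whose tangent space maps
isomorphically to $T_oZ$. The map $\widehat{\mathcal O}_{Z,o}\to\widehat{\mathcal O}_{S,1}$ is an
isomorphism on cotangent spaces, and its target is a power series ring. So it is an isomorphism,
$\Theta|_S$ is \'etale at $1$, and the image of $\Theta$ contains a neighborhood of $o$. For all
but finitely many $\tau$, the tower $\mcC^\tau$ thus agrees on three strands with some $\mcNC_g$,
after applying an automorphism of $A_3$.

In both towers, place $g^{1-i}(\pd)$ and $g^{1-i}(\pd^-)$ on strands $i,i+1$. These elements
satisfy the relations of $D_n(1,0,0,-1)$, because $g$ acts by an automorphism of $\wNC_3$. As in
the proof of Theorem~\ref{thm_main}, we get isomorphisms between the algebras of the two towers
which match all local copies of $A_2$. Hence $\mcC^\tau\cong\mcNC_g$.
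\end{proof}

\begin{thm}\label{thm_classical}
Let $\kk$ be algebraically closed of characteristic zero. A minimal categorification of
$\Z\{E\}$ has a derivation which is nonzero on $A_2$ if and only if it is isomorphic to one of
\[
\Edge_\nu\quad(\nu\in\kk^\times),\qquad\quad\mcNC_g,\quad\mcNC^\rev_g\quad(g\in\PGL_2(\kk)).
\]
The three families are disjoint. Within them, the isomorphism classes correspond to the pairs
$\{\nu,\nu^{-1}\}$ and to the conjugacy classes of $g$.
\end{thm}

\begin{proof}
The grading gives a suitable derivation of $\Edge_\nu$. A nonzero element of $\slt$ fixed by $g$
gives one of $\mcNC_g$ and $\mcNC_g^\rev$.

Conversely, let $\delta$ be a derivation of $\mcC$ with $\delta_2\neq0$. Its semisimple and
nilpotent parts are derivations of the tower, so we may assume that $\delta$ is one or the other.
If it is semisimple, apply a suitable $\Q$-linear map $\kk\to\Q$ to its eigenvalues. This gives a
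grading which is nontrivial on $A_2$, and Theorem~\ref{thm_gradings} applies.

If $\delta$ is nilpotent, we degenerate $\mcC$ along the monodromy filtration,
see~\cite[Section~1.6]{Del}. Write $\delta_n=\ad\xi_n$ with $\xi_n$ nilpotent, and complete
$\xi_n$ to an $\slt$-triple. This grades the algebra $A_n$ so that $\delta_n$ has degree $2$. The
associated filtration depends only on $\delta_n$:
\[
A_n^{\ge j}=\sum_{i\ge0}\ker\delta_n^{\,i+1}\cap\operatorname{im}\delta_n^{\,\max(i+j,0)}.
\]
It is therefore preserved by the embeddings of $A_n$ and $A_m$ in $A_{n+m}$. Let $\lambda_\tau$
act by $\tau^j$ in degree $j$. Then the maps
\[
\psi^\tau_{n,m}=\lambda_\tau\,\psi_{n,m}\,(\lambda_\tau\otimes\lambda_\tau)^{-1}
\]
are polynomial in $\tau$. They define towers $\mcC^\tau$, with $\mcC^\tau\cong\mcC$ for
$\tau\neq0$, and $\delta$ is a derivation of all of them. The tower $\mcC^0$ is graded,
nontrivially on $A_2$. By Theorem~\ref{thm_gradings} and Lemma~\ref{lem_nilpotent}, it is
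isomorphic to $\mcNC$ or $\mcNC^\rev$. Proposition~\ref{prop_deform} now shows that $\mcC$ is on
the list.

It remains to compare the towers on the list. The rank of the form~\eqref{eq_form} separates
$\Edge_\nu$ from the others. An isomorphism $\Edge_\nu\to\Edge_{\nu'}$ sends $\eta$ to $\pm\eta$,
so it preserves or exchanges the lines $\kk\pd$ and $\kk\pd^-$. Since
$\pd^-_{212}=\nu^{-1}\pd^-_{121}$, we get $\nu'=\nu^{\pm1}$. The exchange symmetry of
$D_n(0,0,0,0)$ gives $\Edge_\nu\cong\Edge_{\nu^{-1}}$.

An isomorphism between two of the remaining towers, with twists $g$ and $g'$, acts on $A_2$ by
some $f\in\PGL_2(\kk)$. By~\eqref{eq_form}, $g'=fgf^{-1}$. Conversely, the action of $f$
identifies the twists by $g$ and $fgf^{-1}$. So if $\mcNC_g\cong\mcNC^\rev_{g'}$, we may assume
$f=1$ and $g=g'$. Then $\mcNC$ and $\mcNC^\rev$ would have the same three-strand structure, but
their invariants $p$ differ.
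\end{proof}

\begin{remark}\label{rmk_open}
Not every classical tower has such a derivation. The exchange $\pd_i\leftrightarrow\pd_i^-$ is an
ungraded automorphism $\omega$ of $\Edge$. The form of $\Edge_\omega$ is
$\frac12\tr(x\eta)\tr(y\eta)$, so a derivation multiplies $\pd,\pd^-$ by scalars $s,-s$. The
braid relation of $\Edge$ becomes $\pd_1\pd_2^-\pd_1=\pd_2^-\pd_1\pd_2^-\neq0$ in $\Edge_\omega$,
which forces $s=0$.
\end{remark}

\section{The classification in the odd case}\label{sec_odd}

Let $\eps=-1$ and $\operatorname{char}\kk\neq2$. Minimal towers are now monoidal
supercategories, with parity equal to the weight modulo $2$.

In the odd nilHecke algebra~\cite{EKL}, the odd divided differences $\pd_i$ and the elements
$\pd_i^-=x_i\pd_ix_{i+1}$ generate a matrix algebra of size $n!$. These algebras form a minimal
tower $\mcONC$, see~\cite[Proposition~4.9 and Section~4.1]{KMZ}. It has $\nu=1$ and
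$e=\pd_1\pd_2^-(1)=\pd_1(x_2)=1$. By Theorem~\ref{thm_four}, its invariant is $p=(-1,0,0,1)$. The
reverse tower has $p=(0,-1,1,0)$.

The remaining quadruple is realized by a spin version of~\cite[Proposition~3.6]{KMZ}.

\begin{prop}
The algebras $D_n(0,0,0,0)$, with the tensor product given by shifting the indices of the second
factor, form a minimal tower $\OEdge$ with $\nu=1$ and $p=(0,0,0,0)$.
\end{prop}

\begin{proof}
Let $L$ be Schur's spin symmetric group algebra, with generators $\sigma_1,\dots,\sigma_{n-1}$
and relations
\[
\sigma_i^2=1,\qquad\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\sigma_i\sigma_j=-\sigma_j\sigma_i\quad(|i-j|>1).
\]
It is a twisted group algebra of $S_n$, with a basis $\{\sigma_w\}$ such that
$\sigma_i\sigma_w=\pm\sigma_{s_iw}$, see~\cite[Section~2.1]{WW}. Give the vector $\sigma_w$ weight
$\ell(w)$, so that $L$ has the graded dimension required of $W_n$. Write left multiplication by
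$\sigma_i$ as $u_i+d_i$, where $u_i$ raises and $d_i$ lowers the weight.

Each coset $\langle s_i,s_{i+1}\rangle w$ spans a copy of $W(0,0,0,0)$. For $|i-j|>1$, the
reflection $s_i$ is a left descent of $w$ if and only if it is one of $s_jw$. So distant
generators anticommute, and $L$ is a $D_n(0,0,0,0)$-module.

The conjugates of the $d_iu_i$ by the $\sigma_x$ are the coordinate projections defined by the
conditions $w^{-1}(j)<w^{-1}(k)$. Their products include the projection onto each line
$\kk\sigma_w$, and the $\sigma_x$ permute these lines transitively. Hence the action map onto
$\End(L)$ is surjective, and it is an isomorphism by Proposition~\ref{prop_simple}. The shifts of
indices respect the defining relations and are associative.
\end{proof}

\begin{thm}\label{thm_odd}
Over any field of characteristic different from $2$, every odd minimal tower is isomorphic to
exactly one of
\[
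\OEdge_\nu,\qquad\mcONC_\nu,\qquad\mcONC^\rev_\nu,\qquad\quad\nu\in\kk^\times.
\]
\end{thm}

\begin{proof}
Each pair $(\nu,p)$ allowed by Theorem~\ref{thm_four} is realized by exactly one of these towers,
and each of them is generated by its local generators. The proof of Theorem~\ref{thm_main}
applies without change.
\end{proof}

\end{document}
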